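\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation by RIFs up to the boundary]{Approximation by rational inner functions up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

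\begin{abstract}
Suppose a Schur function on the polydisk extends continuously, with modulus one, to an open subset $E$ of the torus. We address the open question of whether it is a limit of rational inner functions, locally uniformly up to $E$. The answer is yes in every dimension when $E$ is a product of proper arcs or, more generally, is convex in half-plane coordinates. In two variables it is yes for every connected $E\subseteq\R^2$. For arbitrary $E$ the answer is no in every dimension $d\ge2$, because of a winding number obstruction. For Pick functions that are real on an arbitrary open subset of $\R^d$, we show that approximation is possible exactly when the function continues analytically to a hull defined by real stable polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Approximation on the torus}
How much of the boundary behavior of a bounded analytic function can be reproduced by rational inner functions? A \emph{Schur function} is a holomorphic map $\D^d\to\cD$. A \emph{rational inner function}, or RIF, is a rational Schur function with modulus one almost everywhere on $\T^d$. Every RIF has the form
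\[
\frac{\tilde p}{p},\qquad \tilde p(z)=z_1^{n_1}\cdots z_d^{n_d}\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)},
\]
where $p$ has no zeros in $\D^d$ and $n_j\ge\deg_{z_j}p$ \cite{Rud69}. We call a RIF \emph{regular} if it is holomorphic near $\cD^d$.

Let $E\subseteq\T^d$ be open and nonempty. A Schur function $\phi$ is \emph{locally inner on $E$} if it extends continuously to $\D^d\cup E$ with $|\phi|=1$ on $E$. It is \emph{approximable on $E$} if some sequence of regular RIFs converges to $\phi$ uniformly on every compact subset of $\D^d\cup E$. Our subject is the question
\begin{equation}\label{eq:Q}
\text{Is every function that is locally inner on $E$ approximable on $E$?}
\end{equation}
Regularity costs nothing here. Replacing $p(z)$ by $p(\rho z)$ and letting $\rho\nearrow1$ gives regular RIFs that converge to $\tilde p/p$ uniformly on compact sets where $p\neq0$.

We use the map $\zeta\mapsto i(1-\zeta)/(1+\zeta)$ in each variable to identify $\D^d$ with the poly-upper half-plane $\Pi^d$, and $(\T\setminus\{-1\})^d$ with $\R^d$. After a rotation, a product of proper arcs becomes a box in $\R^d$. A \emph{Pick function} is a holomorphic map $\Pi^d\to\overline\Pi$. For open $E\subseteq\R^d$, we write $\mathcal P(E)$ for the Pick functions that extend continuously to $\Pi^d\cup E$ with real values on $E$. Via $\phi=(f-i)/(f+i)$, they correspond to the locally inner functions that omit the value $1$.

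\subsection{Earlier work}
Inside the polydisk there is no obstruction. Every Schur function is a locally uniform limit of RIFs on $\D^d$, by results of Carath\'eodory, Pfister and Rudin; see \cite[Theorem 5.5.1]{Rud69} and the survey \cite{Kne24}. The standard approximants $(P+z^{N+n})/(1+z^N\tilde P)$ oscillate rapidly on all of $\T^d$, so they do not help with \eqref{eq:Q}. In one variable, a function in $\mathcal P(E)$ can be approximated up to $E$ by discretizing its representing measure. In several variables the representing measures satisfy infinitely many linear constraints, and discretization destroys them.

Question \eqref{eq:Q} grew out of the multivariable L\"owner theory of Agler, McCarthy and Young \cite{AMY12}. Their local theorem concerns general functions, while their global two-variable theorem concerns rational functions on rectangles. Bickel, Pascoe and Tully-Doyle \cite{BPT23} later treated some classes of nonrational functions using transfer function realizations. Such realizations are not available for general Schur functions when $d\geq3$. Bickel, Pascoe and Sola \cite[Section 1.2]{BPS22} record \eqref{eq:Q} as an open question and give it as one motivation for their study of singularities of RIFs. They suggest that an invariant separating RIFs from locally inner functions, perhaps coming from derivative integrability, could obstruct approximation.

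\subsection{Main results}
Our main theorem shows that there is no local obstruction in any dimension.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{Let $E\subseteq\R^d$ be open. Assume that $E$ is convex, or that $d=2$ and $E$ is connected. Then every function that is locally inner on $E$ is approximable on $E$.}
\medskip

One consequence is that every homogeneous Pick function of degree one is a limit of ratios of homogeneous stable polynomials; see Corollary \ref{cor:hom}.

For arbitrary open sets we prove an analogue of the Oka--Weil theorem. A polynomial is \emph{real stable} if it has real coefficients and no zeros in $\Pi^d$. For compact $K\subseteq\R^d$, put
\[
\widehat K=\{z\in\C^d:\text{every real stable polynomial vanishing at $z$ has a zero in $K$}\}.
\]
Let $\Omega_K$ be the component of the interior of $\widehat K$ that contains $\Pi^d$. For open $E$, let $\Omega_E$ be the union of the $\Omega_K$ over all compact $K\subseteq E$.

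\medskip
\noindent\textbf{Theorem \ref{thm:crit}.} \emph{A function $f\in\mathcal P(E)$ is a limit of real rational Pick functions, uniformly on compact subsets of $\Pi^d\cup E$, if and only if it continues holomorphically to $\Omega_E$.}
\medskip

Some hypothesis on $E$ is needed in Theorem \ref{thm:main}. An invariant of the kind sought in \cite{BPS22} does exist, and it is topological. In Section \ref{sec:ex} we show that
\[
\frac{z_1+e^{2\pi i/3}z_2+e^{4\pi i/3}z_3}{z_1+z_2+z_3+\sqrt{3(z_1z_2+z_1z_3+z_2z_3)}}
\]
is locally inner on a connected subset of $\R^3$ and winds once along a loop on which no RIF can wind. We also give a counterexample on a contractible subset of $\R^3$, and one on a pair of annuli in $\T^2$.

The positive results rest on the following construction. Call $1-|\phi|^2$ the \emph{loss} of $\phi$. We first approximate $\phi$ by a Schur function that is rational in $z$ and in finitely many nested square roots, and whose loss on $\T^d$ is comparable to the loss those roots introduce. We then remove the roots one at a time, replacing each by a finite Blaschke product. Concentrating all loss in a few elements of a lossless system is the idea behind Darlington synthesis \cite{Dar39}. The new point is that the roots can be removed without leaving the Schur class.

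Section \ref{sec:loss} carries out the removal. Section \ref{sec:gen} constructs the first approximation and proves Theorem \ref{thm:crit}. Section \ref{sec:convex} supplies the analytic continuation needed for Theorem \ref{thm:main}.

\section{Removing loss}\label{sec:loss}

\subsection{Unimodular rational functions}
A rational function $\Phi$ of $n$ variables is \emph{unimodular} if $|\Phi|=1$ at each point of $\T^n$ where it is holomorphic. It may have poles in $\D^n$. Write $\Phi=r/q$ in lowest terms and reflect at the degrees $\max(\deg_jr,\deg_jq)$. Then $r\tilde r=q\tilde q$, so $\tilde q=rh$ and $\tilde r=qh$ for a polynomial $h$. Comparing degrees shows that $h$ is constant. After rescaling $q$ we therefore have
\begin{equation}\label{eq:form}
\Phi=\tilde q/q,\qquad\text{with $q\ne0$ wherever $\Phi$ is holomorphic.}
\end{equation}

\begin{lemma}\label{lem:C1}
Let $C\subseteq V\subseteq\C^n$ with $C$ compact and $V$ open. Suppose holomorphic functions $g_N$ converge to $g$ uniformly on $V$, and $|g_N|=1$ on $V\cap\T^n$. Then there are $\epsilon_N\to0$ with
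\[
\big||g_N|^2-|g|^2\big|\le\epsilon_N\dist(\cdot,\T^n)\quad\text{on }C.
\]
\end{lemma}

\begin{proof}
The functions $|g_N|^2-|g|^2$ vanish on $V\cap\T^n$. For some $\delta>0$, they and their gradients tend to zero uniformly on the $\delta$-neighborhood of $C$. At points of $C$ within $\delta$ of $\T^n$, integrate along the segment to a nearest point of $\T^n$. At the other points, use uniform convergence.
\end{proof}

\subsection{An algebraic Schur function}
Let $I=\{e^{i\theta}:|\theta|<\pi/3\}$ and $J=\T\setminus I$. Define
\[
\omega(t)=t-1+\sqrt{1-t+t^2}\quad(t\in\cD),\qquad T(w)=\frac{w(w+2)}{2w+1},
\]
with the branch for which $\omega(0)=0$. (The function $\omega(t)/t$ is the classical Schur function with all Schur parameters equal to $\frac12$.)

\begin{lemma}\label{lem:omega}
The function $\omega$ belongs to the disk algebra and has the following properties.
\begin{itemize}
\item[(a)] $|\omega|\le1$, with equality exactly on $\overline I$. Also, $\omega$ omits $-1$ and $-\frac12$, and $T(\omega(t))=t$.
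\item[(b)] $1-|t|^2=\Delta(t)(1-|\omega(t)|^2)$, where $\Delta$ is continuous on $\cD$ and vanishes on $J$.
\item[(c)] There are finite Blaschke products $B_N$ converging to $\omega$ uniformly near each compact subset of $\cD\setminus J$. For each $M>0$ there is a relatively open neighborhood $V$ of $J$ in $\cD$ such that, for all large $N$,
\[
1-|B_N(t)|^2\ge M(1-|t|^2)\qquad(t\in V).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The number $\omega(t)$ is a root of $w^2+2(1-t)w-t$. This polynomial never vanishes at $-\frac12$, and it vanishes at $-1$ only for $t=1$, where $\omega(1)=1$. For $t=e^{i\theta}$ and $s=2\sin(\theta/2)$, its roots are $e^{i\theta/2}(is\pm\sqrt{1-s^2})$. Both have modulus one if $t\in\overline I$, and neither does otherwise. Since $|\omega(-1)|=2-\sqrt3<1$, we get $|\omega|<1$ on $\T\setminus\overline I$. This proves (a).

Expanding $1-|T(\omega)|^2$ gives the identity in (b), with
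\[
\Delta=\frac{1+4\re\omega+|\omega|^2}{|2\omega+1|^2}.
\]
On $\T\setminus\overline I$ we have $|t|=1>|\omega|$. Hence $\Delta=0$ there, and on $J$ by continuity.

The function $h=(1-\omega)/(1+\omega)$ is continuous on $\cD$, has nonnegative real part, and is imaginary on $I$. Thus $h(t)=\int_J\frac{\tau+t}{\tau-t}\,d\mu(\tau)$ for a probability measure $\mu$. Approximating $\mu$ weakly by finitely supported probability measures on $J$ gives functions $h_N\to h$, locally uniformly on $\C\setminus J$. Put $B_N=(1-h_N)/(1+h_N)$.

For holomorphic $g\colon\D\to\D$, write $\Lambda_g(t)=(1-|g(t)|^2)/(1-|t|^2)$. By the Schwarz--Pick lemma, for each $\tau\in\T$ the quantity
\[
\frac{1-|g(r\tau)|}{1+|g(r\tau)|}\cdot\frac{1+r}{1-r}
\]
is nondecreasing in $r$. It lies between $\frac14\Lambda_g(r\tau)$ and $4\Lambda_g(r\tau)$, so
\begin{equation}\label{eq:SP}
\Lambda_g(r\tau)\ge\tfrac1{16}\Lambda_g(r_0\tau)\qquad(0\le r_0\le r<1).
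\end{equation}
By (b), there are $r_0<1$ and a closed arc $J'$, containing $J$ in its interior, such that $\Lambda_\omega>16M$ on $r_0J'$. The same holds for $B_N$ when $N$ is large. Now \eqref{eq:SP} proves (c).
\end{proof}

\subsection{Towers}
Fix nonconstant regular RIFs $b_1,\dots,b_m$ on $\D^d$ and an automorphism $\gamma$ of $\D$. The associated \emph{tower} consists of the functions
\begin{equation}\label{eq:tower}
t_k=b_k\prod_{i<k}\gamma(w_i),\qquad w_k=\omega(t_k),\qquad k=1,\dots,m.
\end{equation}
They belong to the polydisk algebra and map $\D^d$ into $\D$. Put $\ell_k=\sum_{i\le k}(1-|w_i|^2)$, so $\ell_0=0$. We write $\approx$ for comparability up to positive constants. Since $|b_k|=1$ on $\T^d$ and $1-|\gamma(w)|^2\approx1-|w|^2$,
\begin{equation}\label{eq:loss}
1-|t_k|^2\approx\ell_{k-1}\quad\text{on }\T^d.
\end{equation}
The roots are nested in order to obtain \eqref{eq:loss}.

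Let $\mathcal A_k$ be the set of functions $\psi(z)=\Phi(z,w_1(z),\dots,w_k(z))$ such that
\begin{itemize}
\item[i.] $\Phi$ is a unimodular rational function of $d+k$ variables, holomorphic at $(z,w_1(z),\dots,w_k(z))$ for every $z\in\cD^d$;
\item[ii.] $1-|\psi|^2\ge c\,\ell_k$ on $\T^d$ for some $c>0$.
\end{itemize}
In particular, $\mathcal A_0$ is the set of regular RIFs.

\begin{theorem}\label{thm:remove}
Let $C_0\subseteq\cD^d$ be a compact set on which none of $t_1,\dots,t_m$ takes a value in $J$. Then every function in $\mathcal A_m$ is a uniform limit on $C_0$ of regular RIFs.
\end{theorem}

\begin{proof}
It suffices to approximate a given $\psi\in\mathcal A_k$, $k\ge1$, by members of $\mathcal A_{k-1}$. Write $t=t_k$, $w=w_k$ and $x=(z,w_1,\dots,w_{k-1},t)$.

\emph{Step 1: reduction to degree one in $w$.} Write $\Phi=\tilde q/q$ as in \eqref{eq:form}, and call the last variable $\xi$. The polynomial $1+\xi$ is its own reflection and does not vanish on $\omega(\cD)$. Multiplying $q$ by it if necessary, we may assume that the reflection degree in $\xi$ is an odd number $2s+1$. Consider the polynomials
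\[
e_{j,\epsilon}(\xi)=(2\xi+1)^sT(\xi)^j\xi^\epsilon,\qquad0\le j\le s,\quad\epsilon\in\{0,1\}.
\]
They are linearly independent, because $T$ has degree two and so $\xi$ is not a rational function of $T(\xi)$. Hence they form a basis of the polynomials of degree at most $2s+1$. Reflection at degree two interchanges $\xi(\xi+2)$ and $2\xi+1$, so $\tilde e_{j,\epsilon}=e_{s-j,1-\epsilon}$.

Expand $q$ in this basis and use $T(w)=t$. We obtain polynomials $\alpha,\beta$ with
\begin{equation}\label{eq:mob}
\psi=\frac{\tilde\beta(x)+\tilde\alpha(x)w}{\alpha(x)+\beta(x)w},\qquad\alpha(x)+\beta(x)w\neq0\ \text{ on }\cD^d.
\end{equation}
Here $\alpha$ and $\beta$ are reflected at degree $s$ in their last variable, and at the degrees used for $q$ in the others. We claim that for large $N$ the function
\[
\psi_N=\frac{\tilde\beta(x)+\tilde\alpha(x)B_N(t)}{\alpha(x)+\beta(x)B_N(t)}
\]
belongs to $\mathcal A_{k-1}$. This will finish the proof, since $B_N(t)\to w$ uniformly on $C_0$.

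\emph{Step 2: $|\alpha|>|\beta|$ where $t\in J$.} For the moment treat $x$ as an independent variable. Put $\kappa=|\alpha|^2-|\beta|^2$, and define $G$ and $R$ by
\[
G(x,\xi)=|\alpha+\beta\xi|^2-|\tilde\beta+\tilde\alpha\xi|^2=\kappa(x)(1-|\xi|^2)+R(x,\xi).
\]
For $x\in\T^{d+k}$ we have $|\tilde\beta+\tilde\alpha\xi|=|\bar\beta+\bar\alpha\xi|$, and hence $R(x,\xi)=0$ for all $\xi$. So $R$ is a polynomial in $\xi,\bar\xi$ whose coefficients are smooth functions vanishing on $\T^{d+k}$.

Now let $x=x(z)$ with $z\in\T^d$, and put $\delta=1-|t|^2$. By \eqref{eq:loss}, $\dist(x,\T^{d+k})$ is at most a constant times $\delta$. So there is $C>0$ with
\begin{equation}\label{eq:R}
|R(x,\xi)|\le C\delta,\qquad|R(x,\xi)-R(x,\xi')|\le C\delta|\xi-\xi'|\qquad(\xi,\xi'\in\cD).
\end{equation}
Condition ii, \eqref{eq:loss} and \eqref{eq:mob} give $c>0$ with
\begin{equation}\label{eq:G}
G(x,w)\ge c\,(\delta+1-|w|^2)\quad\text{on }\T^d.
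\end{equation}
At points of $\T^d$ where $|w|<1$, divide \eqref{eq:G} by $1-|w|^2$. By \eqref{eq:R} and Lemma \ref{lem:omega}(b),
\begin{equation}\label{eq:kappa}
\kappa(x)\ge c-C\Delta(t).
\end{equation}

Let $A=\{z\in\T^d:t(z)\in J\}$. Every $\tau\in A$ is a limit of points of $\T^d$ where $|w|<1$. Otherwise $t$ would map a neighborhood of $\tau$ in $\T^d$ into $\overline I$, with $t(\tau)$ an endpoint of $I$. But $\lambda\mapsto t(\lambda\tau)$ would then be a self-map of $\D$ with modulus one on an arc about $1$, and its argument would be strictly increasing along that arc. This is a contradiction. Since $\Delta=0$ on $J$, \eqref{eq:kappa} shows that $\kappa(x)\ge c$ on $A$.

\emph{Step 3: the loss inequality.} Take $M=2(C+1)/c$, and let $V$ be as in Lemma \ref{lem:omega}(c). The set
\[
\mathcal N=\{z\in\T^d:\kappa(x)>c/2,\ t\in V\}
\]
is an open neighborhood of $A$. On $\mathcal N$, for large $N$,
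\[
G(x,B_N(t))\ge\tfrac c2M\delta-C\delta=\delta.
\]
The set $t(\T^d\setminus\mathcal N)$ is a compact subset of $\cD\setminus J$. So Lemma \ref{lem:C1} and \eqref{eq:R} give $\epsilon_N\to0$ with
\[
|G(x,B_N(t))-G(x,w)|\le\epsilon_N\delta\quad\text{on }\T^d\setminus\mathcal N.
\]
Together with \eqref{eq:G}, this shows that for large $N$,
\begin{equation}\label{eq:GN}
G(x,B_N(t))\ge\min(1,c/2)\,\delta\quad\text{on }\T^d.
\end{equation}

\emph{Step 4: the denominator.} For $0\le\sigma\le1$, consider the polydisk algebra function
\[
h_\sigma=\alpha(x)+\beta(x)\big((1-\sigma)w+\sigma B_N(t)\big).
\]
It has no zeros on $\mathcal N$, where $|\alpha|>|\beta|$. For large $N$ it has none on $\T^d\setminus\mathcal N$, where it is uniformly close to $h_0$. Fix such an $N$, and choose $\eta>0$ with $|h_\sigma|\ge\eta$ on $\T^d$ for all $\sigma$.

The set of $\sigma$ for which $h_\sigma$ has no zeros on $\cD^d$ is open, and it contains $0$ by \eqref{eq:mob}. It is also closed, because for such $\sigma$ the maximum principle gives $|h_\sigma|\ge\eta$ on $\cD^d$. Hence $h_1$ has no zeros on $\cD^d$.

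By \eqref{eq:tower}, both $t$ and $B_N(t)$ are regular RIFs evaluated at $(z,w_1,\dots,w_{k-1})$. So $\psi_N$ satisfies condition i for $\mathcal A_{k-1}$. Condition ii follows from \eqref{eq:GN} and \eqref{eq:loss}, since $1-|\psi_N|^2=G(x,B_N(t))/|h_1|^2$.
\end{proof}

\section{General sets: an approximation criterion}\label{sec:gen}

\subsection{The criterion}
In half-plane coordinates, put $F^*(z)=\overline{F(\bar z)}$, and call a set \emph{symmetric} if it is invariant under conjugation. For open $U\subseteq\R^d$, let
\[
X_U=\Pi^d\cup U\cup(-\Pi)^d.
\]
If $U\ne\emptyset$, the edge-of-the-wedge theorem \cite{Rud71} gives a domain $N(U)\supseteq X_U$ with the following property. Every function that is continuous on $X_U$ and holomorphic on $(\pm\Pi)^d$ extends holomorphically to $N(U)$. When we say that rational functions converge uniformly on a set, we require their denominators to be eventually zero-free there.

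\begin{theorem}\label{thm:crit}
Let $E\subseteq\R^d$ be open and nonempty, and let $f\in\mathcal P(E)$. The following are equivalent.
\begin{itemize}
\item[(i)] Some sequence of real rational Pick functions converges to $f$ uniformly on compact subsets of $\Pi^d\cup E$.
\item[(ii)] $f$ continues holomorphically from $\Pi^d$ to $\Omega_E$.
\end{itemize}
\end{theorem}

The main step is the next proposition. It converts unconstrained rational approximation into approximation by RIFs.

\begin{proposition}\label{prop:core}
Let $K\subseteq\R^d$ be compact and nonempty, let $U\subseteq\R^d$ be an open set containing $\widehat K\cap\R^d$, and let $W\supseteq X_U$ be open and symmetric. Let $F$ be holomorphic on $W$ and a uniform limit of rational functions on each compact subset of $W$. Assume that $|F^*|<|F|$ on $\Pi^d$ and that $F\ne0$ on $K$. Then $\phi=F^*/F$ is a uniform limit of regular RIFs on each compact set $C_0\subseteq\Pi^d\cup K$.
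\end{proposition}

\subsection{Proof of Proposition \ref{prop:core}}
We regard $K$ and $U$ as subsets of $\T^d$ when convenient. Put $\one=(1,\dots,1)$ and
\[
\gamma_r(\xi)=\frac{\xi+r}{1+r\xi}.
\]
As $r\nearrow1$, $\gamma_r\to1$ uniformly on compact subsets of $\cD\setminus\{-1\}$, and in particular on $\omega(\cD)$.

\emph{Step 1: choosing a tower.} We claim that for each $\tau\in\T^d\setminus U$ there is a regular RIF $b$ with
\begin{equation}\label{eq:sep}
|\arg b|<\pi/6\ \text{ on }K,\qquad\re b(\tau)<0.
\end{equation}
If some $\tau_j=-1$, take $b=\gamma_r(z_j)$ with $r$ near $1$. Otherwise $\tau$ is a point of $\R^d\setminus\widehat K$, so some real stable $q$ vanishes at $\tau$ and has no zeros in $K$. In half-plane coordinates, consider the RIF
\[
\frac{q(z-i\epsilon\one)}{q(z+i\epsilon\one)}.
\]
Its denominator has no zeros on $\R^d$, and the RIF tends to $1$ uniformly near $K$ as $\epsilon\searrow0$. On the line $\tau+s\one$ it equals $\prod_j(s-s_j-i\epsilon)/(s-s_j+i\epsilon)$, where the $s_j$ are real and one of them is $0$. So its argument increases by more than $\pi$ on $[-2\epsilon,2\epsilon]$, and its real part is negative at some $s$ in this interval. For small $\epsilon$, the translate by $s\one$ satisfies \eqref{eq:sep}. Dilating its denominator in the polydisk makes it regular and preserves \eqref{eq:sep}. This proves the claim.

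By compactness, choose such functions $b_1,\dots,b_m$ so that the sets $\{\re b_k<0\}$ cover $\T^d\setminus U$. Include among them a function $\gamma_r(z_j)$ for each $j$. Choose an automorphism $\gamma$ with $|\arg\gamma|<\pi/(6m)$ on $\omega(\cD)$, and form the tower \eqref{eq:tower}. By induction on $k$, we have $t_k(K)\subseteq I$. Thus no $t_k$ takes a value in $J$ on $C_0$.

Let
\[
L=\{z\in\cD^d:|w_1(z)|=\dots=|w_m(z)|=1\}.
\]
If $z\in L$, then every $t_k(z)$ lies in $\overline I$. Hence $|b_k(z)|=1$ and $|\arg b_k(z)|\le\pi/3+\pi/6$ for all $k$. The first fact forces $z\in\T^d$, and the second then forces $z\in U$. So $L$ is a compact subset of $U$.

\emph{Step 2: pushing inward.} In polydisk coordinates, put
\[
S=\prod_{k=1}^m\gamma_r(w_k),\qquad\Theta(z)=S(z)z.
\]
As $r\nearrow1$, $\Theta$ tends to the identity uniformly on $\cD^d$. It maps $\cD^d\setminus L$ into $\D^d$, and for $r$ near $1$ it maps $L$ into $U$. Given $\epsilon>0$, fix $r$ so close to $1$ that
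\[
C:=\Theta(\cD^d)\subseteq\D^d\cup U,\qquad F\neq0\ \text{ on }\Theta(C_0),\qquad|\phi\circ\Theta-\phi|<\epsilon\ \text{ on }C_0.
\]

\emph{Step 3: removing boundary zeros.} The function $F$ may vanish on $C\cap\T^d$. For $\rho<1$, let $F_\rho(z)=F(\rho z)$ in polydisk coordinates, and put $\phi_\rho=(F_\rho)^*/F_\rho$. In half-plane coordinates the dilation is a M\"obius map in each variable, and it tends to the identity as $\rho\nearrow1$. So $F_\rho\to F$ uniformly on a fixed symmetric neighborhood of $C$, and $F_\rho\ne0$ on $C$. It follows that for $\rho$ near $1$, the function $\phi_\rho$ is holomorphic near $C$, has modulus one at nearby points of $\T^d$, and is within $\epsilon$ of $\phi$ on $\Theta(C_0)$.

We claim that there is $c>0$ such that, for all $\rho$ near $1$,
\begin{equation}\label{eq:radial}
1-|\phi_\rho(s\tau)|^2\ge c(1-s)\qquad\text{whenever }s\tau\in C,\ 0\le s\le1,\ \tau\in\T^d.
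\end{equation}
For $s$ bounded away from $1$ this follows from uniform convergence, since $|\phi|<1$ on $\D^d$. By compactness it remains to prove \eqref{eq:radial} near a given point $\tau^0\in C\cap\T^d$.

Put $H(u)=F(\tau^0_1e^{iu_1},\dots,\tau^0_de^{iu_d})$. Near $0$, this function has no zeros in $\Pi^d$. Weierstrass preparation in the direction $\one$ gives $H=Pg$ with $g(0)\ne0$, where $\xi\mapsto P(u+\xi\one)$ is a monic polynomial of some degree $n\ge0$ and $P(\xi\one)=\xi^n$. For small real $u$, the roots of this polynomial lie in the closed lower half-plane. Hence
\begin{equation}\label{eq:roots}
|P(u+i(\eta-y)\one)|\le|P(u+i(\eta+y)\one)|\qquad(\eta,y\ge0).
\end{equation}
For small $y>0$ we have $|\phi(e^{-y}\tau^0)|=|g(-iy\one)/g(iy\one)|$. By \eqref{eq:SP} with $r_0=0$, the left side is at most $1-c_1y$ for some $c_1>0$. So $\partial_y\log|g(u+iy\one)|$ is positive at $(u,y)=(0,0)$, and it is at least some $c_2>0$ nearby. Write $s=e^{-y}$, $\rho=e^{-\eta}$ and $\tau_j=\tau^0_je^{iu_j}$. For small $u,y,\eta$, \eqref{eq:roots} gives
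\[
|\phi_\rho(s\tau)|=\frac{|H(u+i(\eta-y)\one)|}{|H(u+i(\eta+y)\one)|}\le e^{-2c_2y}.
\]
This proves \eqref{eq:radial}. Fix such a $\rho$.

\emph{Step 4: rational approximation.} By hypothesis, there are rational functions $R_N$ converging to $F_\rho$ uniformly on a symmetric neighborhood of $C$. In polydisk coordinates, $R_N^*/R_N$ is a unimodular rational function, and it converges to $\phi_\rho$ uniformly near $C$. Since $\dist(s\tau,\T^d)=\sqrt d\,(1-s)$, Lemma \ref{lem:C1} shows that for large $N$ the function $\Psi=R_N^*/R_N$ satisfies \eqref{eq:radial} with $c/2$ in place of $c$. We may also assume $|\Psi-\phi_\rho|<\epsilon$ on $C$.

The function
\[
\psi=\Psi\circ\Theta=\Psi\Big(z\prod_k\gamma_r(w_k)\Big)
\]
satisfies condition i for $\mathcal A_m$. On $\T^d$ we have $1-|\psi|^2\ge\frac c2(1-|S|)\approx\ell_m$, which is condition ii. Finally, $|\psi-\phi|<3\epsilon$ on $C_0$. Theorem \ref{thm:remove} completes the proof.\qed

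\subsection{Proof of the criterion}
We need two properties of the hull.

\begin{lemma}\label{lem:hull}
Let $E\subseteq\R^d$ be open and nonempty.
\begin{itemize}
\item[(a)] For each compact $K\subseteq E$ there is an open $U\subseteq\R^d$ with $\widehat K\cap\R^d\subseteq U$ and $X_U\subseteq\Omega_E$. The domain $\Omega_E$ is symmetric and contains $X_E$.
\item[(b)] Every holomorphic function on $\Omega_E$ is a uniform limit of rational functions on each compact subset of $\Omega_E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $K\neq\emptyset$. Choose $\epsilon>0$ so that the closed $\epsilon$-neighborhood $K'$ of $K$ lies in $E$. Let $U$ be the open $\epsilon$-neighborhood of $\widehat K\cap\R^d$. Suppose a real stable $q$ has no zeros in $K'$. Its real translates by less than $\epsilon$ have no zeros in $K$, hence none in $\widehat K$. So $q\ne0$ on $X_U$. Then $1/q$ extends to $N(U)$, so $q\ne0$ on $N(U)$. This shows that $N(U)\subseteq\Omega_{K'}$. In particular $\Omega_{K'}$ contains $(-\Pi)^d$, so it is symmetric. Since $K\subseteq\widehat K$, we also get $X_E\subseteq\Omega_E$.

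(b) A compact set $C\subseteq\Omega_E$ lies in some $\Omega_K$. Let $\delta=\dist(C,\C^d\setminus\widehat K)$. The set $\C^d\setminus\widehat K$ is a union of algebraic hypersurfaces. Each point at distance less than $\delta$ from it lies on a translate of one of them that misses $C$. So the rationally convex hull of $C$ lies in the interior of $\widehat K$. Restrict the function to $\Omega_K$, extend it by zero to the other components of this interior, and apply the Oka--Weil theorem for rationally convex sets \cite{Sto07}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We may assume that $f$ is nonconstant.

Suppose (i) holds, with nonconstant approximants $f_n=p_n/q_n$ in lowest terms. Fix a compact $K\subseteq E$ and $M>\max_K|f|$. For large $n$, the polynomials $q_n$ and $p_n-\lambda q_n$, for all $\lambda\ge M$, are real stable and have no zeros in $K$. So $f_n$ is holomorphic on $\Omega_K$ and omits $[M,\infty)$ there. By the theorems of Montel and Vitali, $f_n$ converges on $\Omega_K$. This gives (ii).

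Suppose (ii) holds. Then $f^*=f$ on $\Omega_E$, because $f$ is real on $E$. By Lemma \ref{lem:hull}, Proposition \ref{prop:core} applies to $W=\Omega_E$, $F=f+i$ and every nonempty compact $K\subseteq E$. Each compact subset of $\Pi^d\cup E$ lies in $\Pi^d\cup K$ for such a $K$. On it, $(f-i)/(f+i)$ is therefore a uniform limit of regular RIFs.

To obtain a single sequence, we note a fact that will be used again:
\begin{equation}\label{eq:diag}
\parbox{0.84\textwidth}{\emph{If $\phi$ is locally inner on $E$ and is a uniform limit of regular RIFs on each compact subset of $\Pi^d\cup E$, then $\phi$ is approximable on $E$.}}
\end{equation}
Indeed, a diagonal choice gives regular RIFs $\psi_n$ converging to $\phi$ locally uniformly on $\Pi^d$ and locally uniformly on $E$. Fix $x\in E$. On a small closed ball $K\subseteq E$ about $x$, the functions $\psi_n$ eventually omit a fixed open arc of $\T$. Compose them with a M\"obius map $\D\to\Pi$ that sends a point of this arc to $\infty$. The normal family argument above shows that the resulting Pick functions converge locally uniformly on $\Omega_K$. By the proof of Lemma \ref{lem:hull}(a), $\Omega_K$ contains a complex neighborhood of $x$. So $\psi_n\to\phi$ uniformly near every point of $\Pi^d\cup E$, which proves \eqref{eq:diag}.

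Apply \eqref{eq:diag} to $(f-i)/(f+i)$. The functions $i(1+\psi_n)/(1-\psi_n)$ then give (i).
\end{proof}

\section{Convex sets and planar sets}\label{sec:convex}

\subsection{Statement and reduction}

\begin{theorem}\label{thm:main}
Let $E\subseteq\R^d$ be open and nonempty. Assume that $E$ is convex, or that $d=2$ and $E$ is connected. Then every function that is locally inner on $E$ is approximable on $E$. In particular, every $f\in\mathcal P(E)$ is a limit of real rational Pick functions, uniformly on compact subsets of $\Pi^d\cup E$.
\end{theorem}

We use the following results from several complex variables.
\begin{itemize}
\item[(F1)] The envelope of holomorphy $Y$ of a domain $N\subseteq\C^d$ is a pseudoconvex Riemann domain, and every meromorphic function on $N$ extends meromorphically to $Y$ \cite{KS67,JP00}. Consequently, if $N$ and $N'$ are domains containing $\Pi^d$ and all holomorphic functions on $N$ continue from $\Pi^d$ to $N'$, then all meromorphic functions on $N$ continue meromorphically to $N'$.
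\item[(F2)] On a star-shaped domain, every holomorphic function is a locally uniform limit of polynomials \cite{Alm22,ElK88}.
\item[(F3)] On a pseudoconvex domain $W$, each class in $H^1(W,\C)$ is represented by a closed holomorphic $1$-form. If $H^2(W,\Z)=0$, each meromorphic function on $W$ is a quotient of holomorphic functions whose germs are coprime at every point \cite{Hor90}.
\item[(F4)] If a continuous one-parameter family of algebraic hypersurfaces misses a compact set and eventually leaves every bounded set, then it misses the polynomial hull of that set. This is Oka's criterion; see \cite{Sto07}.
\item[(F5)] If a domain $W\subseteq\C^2$ contains the polynomial hull of each of its compact subsets, then $W$ is pseudoconvex and polynomials are dense in its holomorphic functions \cite{Hor90}. Moreover, $H_2(W,\Z)=0$ and $H_1(W,\Z)$ is torsion-free \cite{AN62}.
\end{itemize}

Let $\phi$ be nonconstant and locally inner on $E$. Define $\phi=1/\phi^*$ on $(-\Pi)^d$. By the local edge-of-the-wedge theorem, $\phi$ is meromorphic on a domain $N\supseteq X_E$ and holomorphic at each point of $E$.

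\begin{proposition}\label{prop:W}
Under the hypotheses of Theorem \ref{thm:main}, $\phi$ continues meromorphically to a symmetric pseudoconvex domain $W$ such that
\begin{itemize}
\item[(a)] $H^1(W,\Z)=H^2(W,\Z)=0$;
\item[(b)] every holomorphic function on $W$ is a locally uniform limit of polynomials;
\item[(c)] for each compact $K\subseteq E$ there is an open $U\supseteq\widehat K\cap\R^d$ with $X_U\subseteq W$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:W}]
Write $\phi=P/Q$ on $W$ as in (F3). Then $Q\ne0$ on $\Pi^d\cup E$. Since $\phi\phi^*=1$, the quotient $Q^*/P^*$ is another coprime representation of $\phi$. Hence $P=uQ^*$ with $u$ zero-free, and $uu^*=1$. By (a), $u=e^h$. The function $h+h^*$ is a constant in $2\pi i\Z$ and is real on $E$, so it is zero. Thus $F=Qe^{-h/2}$ satisfies $F^*/F=\phi$. By (b) and (c), Proposition \ref{prop:core} applies for every nonempty compact $K\subseteq E$. Now use \eqref{eq:diag}.
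\end{proof}

\subsection{Continuation across boxes}
Write $a<b$ if $a_j<b_j$ for all $j$, and let $(a,b)$ denote the corresponding open box. The coordinates
\[
y_j=\frac{z_j-a_j}{b_j-z_j}
\]
preserve $\Pi^d$ and carry $(a,b)$ onto $(0,\infty)^d$. Put
\[
\mathcal D_{a,b}=\{z:|\arg y_j|<\pi\ \text{ and }\ |\arg y_j-\arg y_k|<\pi\ \text{ for all }j,k\}.
\]
The next lemma is classical. Part (a) is a form of the double cone theorem of Borchers and Vladimirov; see \cite{Vla66,KN68}, and \cite{Pas13} for related results on Pick functions. We include the short proof.

\begin{lemma}\label{lem:box}
Let $O\subseteq\R^d$ be open, let $a<b$, and let $g$ be holomorphic near $X_O$.
\begin{itemize}
\item[(a)] Suppose $O$ contains $a$, $b$, and the arc $\{y=\lambda\eta:\lambda>0\}$ for some $\eta\in(0,\infty)^d$. Then $g$ continues to a neighborhood of $X_{O\cup(a,b)}$.
\item[(b)] If $(a,b)\subseteq O$, then $g$ continues to $\mathcal D_{a,b}$.
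\end{itemize}
\end{lemma}

\begin{proof}
(a) Use coordinates $y=\lambda v$ with $v_1=1$, and normalize $\eta_1=1$. Let $H$ be any compact box of positive vectors $v$ that contains $\eta$. Let $D$ be the disk with diameter $[\delta,1/\delta]$. For small $\delta$, the sets $\delta H$ and $\delta^{-1}H$ correspond to points near $a$ and $b$. So $g$ is holomorphic near $(\partial D\times H)\cup(\overline D\times\{\eta\})$. Its Cauchy integral over $\partial D$ is holomorphic near $D\times H$ and agrees with $g$ near $D\times\{\eta\}$. By the identity theorem, the two agree near the connected sets $(D\cap\pm\Pi)\times H$. This continues $g$ across the real points of $D\times H$, and these exhaust $(a,b)$.

(b) In the coordinates $\log y_j$, the set $X_{(a,b)}$ is the tube over $(0,\pi)^d\cup\{0\}\cup(-\pi,0)^d$. By the local edge-of-the-wedge theorem and translation invariance, $g$ extends to the tube over a ball about $0$. Bochner's tube theorem \cite{Hor90} extends it to the tube over the convex hull, which contains $\mathcal D_{a,b}$.
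\end{proof}

\subsection{Proof of Proposition \ref{prop:W} for convex sets}
Assume $0\in E$. The set
\[
U=\big(E+(0,\infty)^d\big)\cap\big(E-(0,\infty)^d\big)
\]
is open and convex, and it is the union of the boxes $(a,b)$ with $a,b\in E$. Suppose $x\in\R^d\setminus U$. Separating $x$ from one of these two open convex sets gives a nonzero vector $v$ with nonnegative entries such that $v\cdot(z-x)$ has no zeros in $E$. This polynomial is real stable. Hence $\widehat K\cap\R^d\subseteq U$ for every compact $K\subseteq E$.

The segment from $a$ to $b$ is the arc in Lemma \ref{lem:box}(a) with $\eta=\one$. So every holomorphic function on $N$ continues to a neighborhood of $X_U$, and hence to $N(U)$. Let $Y$ be the envelope of holomorphy of $N$. Let $W_0$ be the set of $z\in\C^d$ for which the segment $[0,z]$ lifts to a path in $Y$ starting at $0\in N$, and let $\sigma(z)$ be the endpoint of the lift. Then $W_0$ is open and star-shaped, and $\sigma$ is holomorphic. By (F1), $\phi$ continues meromorphically to $W_0$. Since $X_U$ is star-shaped, $X_U\subseteq W_0$.

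If $Y=\C^d$, then $W_0=\C^d$. Otherwise let $d_Y$ be the boundary distance of $Y$. The function
\[
z\mapsto\max_{0\le s\le1}\big(-\log d_Y(\sigma(sz))\big)
\]
is continuous and plurisubharmonic on $W_0$. It tends to $\infty$ at $\partial W_0$, because a uniform lower bound for $d_Y$ along the lifts of $[0,z_n]$ allows us to lift $[0,\lim z_n]$. So $W_0$ is pseudoconvex.

Let $W$ be the intersection of $W_0$ with its conjugate. It is symmetric, pseudoconvex and star-shaped, and it contains $X_U$. This gives (a) and (c), and (b) follows from (F2).\qed

\subsection{Proof of Proposition \ref{prop:W} for connected planar sets}
For compact $K\subseteq\R^2$, define $K^\sharp\supseteq\widehat K$ in the same way as $\widehat K$, but using only polynomials of degree at most one in each variable. Let $W_K$ be the component of the interior of $K^\sharp$ that contains $\Pi^2$. Let $W$ be the union of the $W_K$ over all connected compact $K\subseteq E$. Every compact subset of $E$ lies in such a $K$, so the union is directed and $W\supseteq\Omega_E$. By Lemma \ref{lem:hull}, $W$ is symmetric and satisfies (c).

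The domain $W$ is a version of the Jost--Lehmann--Dyson domain of quantum field theory, and the continuation in Steps 1--3 is a version of the results of \cite{BMS61}; see also \cite{Vla66}. We give a direct proof of what we need. Let $g$ be holomorphic near $X_E$. Among the real points across which the restrictions of $g$ to $\Pi^2$ and $(-\Pi)^2$ continue into each other, let $O$ be the component containing $E$.

\emph{Step 1: if $a,b\in O$ and $a<b$, then $(a,b)\subseteq O$.} Call an oriented horizontal or vertical edge positive if the varying coordinate increases, and negative otherwise. Two consecutive perpendicular edges in $O$ with the same sign span a closed rectangle in $O$. To see this, enlarge the rectangle slightly and apply Lemma \ref{lem:box}(a): the arcs $y=\lambda\eta$ converge to the two edges as $\eta_2/\eta_1$ tends to $0$ or to $\infty$. Such edges can therefore be traversed in the opposite order without leaving $O$.

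Join $a$ to $b$ in $O$ by a path with as few horizontal and vertical edges as possible. Suppose that among three consecutive edges, the middle one has the same sign as a neighbor. Swapping these two makes two parallel edges adjacent, and merging them shortens the path. So if there were at least three edges, the signs would alternate. All horizontal edges would then have one sign and all vertical edges the other, contrary to $a<b$. Hence the path consists of two positive edges, and $(a,b)\subseteq O$.

\emph{Step 2: the continuations to the domains $\mathcal D_{a,b}$, for $a<b$ in $O$, agree.} They agree at points in the closures of $\Pi^2$ and $(-\Pi)^2$ by continuity. By symmetry it remains to consider $z\in\Pi\times(-\Pi)$. For $x\in\R^2$ put
\[
A(x)=\arg(z_1-x_1)+\arg(\bar z_2-x_2).
\]
Each summand increases from $0$ to $\pi$. For $a<b$ we have $\arg y_1-\arg y_2=2\pi-(A(b)-A(a))$. Therefore
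\begin{equation}\label{eq:angle}
A(b)-A(a)>\pi\quad\Longleftrightarrow\quad a<b\ \text{ and }\ z\in\mathcal D_{a,b}.
\end{equation}

Suppose $z\in\mathcal D_{a,b}\cap\mathcal D_{a',b'}$. Then $A(b)-A(a')$ or $A(b')-A(a)$ exceeds $\pi$, so $z$ lies in $\mathcal D_{a',b}$ or in $\mathcal D_{a,b'}$. It thus suffices to compare two boxes with a common corner. After the substitution $z\mapsto-z$ if necessary, these are $(a,b)$ and $(a',b)$.

In the coordinates $\xi_j=1/(b_j-z_j)$, the two boxes become quadrants with vertices $\alpha$ and $\alpha'$, and $\arg y_j$ becomes $\arg(\xi_j-\alpha_j)$ or $\arg(\xi_j-\alpha'_j)$. Since $\im\xi_1$ and $\im\xi_2$ have opposite signs, the ray $\xi+s\one$, $s\ge0$, stays in both domains. It eventually enters the convex set $\{\re\xi_j>\max(\alpha_j,\alpha_j'),\ j=1,2\}$, which lies in both domains and meets $\Pi^2$. By the identity theorem, the two continuations agree at $z$.

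\emph{Step 3: $g$ continues to $W$.} Let $z\in K^\sharp\setminus\R^2$, where $K\subseteq E$. We show that $z$ lies in one of the domains of Step 2. This is clear if $z\in(\pm\Pi)^2$. If $z_1$ is real, the polynomial $\zeta\mapsto\zeta_1-z_1$ must vanish at a point of $K$, and a small box about that point will do. The case of real $z_2$ is the same.

By symmetry the remaining case is $z\in\Pi\times(-\Pi)$. For real $\theta$, consider
\[
q_\theta(\zeta)=\tfrac1{2i}\big(e^{-i\theta}(z_1-\zeta_1)(\bar z_2-\zeta_2)-e^{i\theta}(\bar z_1-\zeta_1)(z_2-\zeta_2)\big).
\]
This polynomial vanishes at $z$. It is real stable, because on $\Pi^2$ the first product has smaller modulus than the second. Its real zeros are the points where $A\equiv\theta$ modulo $\pi$. Since every $q_\theta$ has a zero in $K$, the set $A(K)$ has diameter at least $\pi$. As $E$ is open, there are $a,b\in E$ with $A(b)-A(a)>\pi$, and \eqref{eq:angle} applies.

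So $g$ continues to $W\setminus\R^2$. Near $x\in W\cap\R^2$, use coordinates $z=x+(\lambda,i\lambda^2+i\mu)$ with $|\lambda|\le r$ and $|\mu|<r^2$, where $r$ is small. The point $z$ is not real if $|\lambda|=r$ or if $\re\mu>0$. By Hartogs' theorem, $g$ extends across $x$.

We have shown that every function holomorphic near $X_E$ continues to $W$. By (F1), $\phi$ continues meromorphically to $W$.

\emph{Step 4: polynomial convexity.} Up to constant factors, the nonconstant polynomials used to define $K^\sharp$ are
\[
v\cdot z-c\quad(v_1,v_2\ge0),\qquad(z_1-a_1)(z_2-a_2)-c\quad(c\ge0),
\]
with real parameters. Let $q$ be one of them with no zeros on a connected compact set $K$. Its zero set can be moved out of every bounded set through zero sets of the same kind that miss $K$. If $q$ is linear, send $c$ to $+\infty$ or $-\infty$ according to the sign of $q$ on $K$. If $q$ is quadratic and negative on $K$, send $c$ to $+\infty$. If $q$ is quadratic and positive on $K$, then $K$ lies in one of the two components of $\{q>0\}$, and we translate the zero set away from $K$ in the direction $\one$ or $-\one$.

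Let $C\subseteq W_K$ be compact, and let $\delta=\dist(C,\C^2\setminus K^\sharp)$. Apply (F4) to these families and to their translates by complex vectors of length less than $\delta$. It follows that the polynomial hull of $C$ lies in the interior of $K^\sharp$. Each component of the hull meets $C$, so the hull lies in $W_K$. Thus (F5) applies to $W$. In particular $W$ is pseudoconvex and satisfies (b).

\emph{Step 5: topology.} A closed holomorphic $1$-form on $W$ has primitives on $\Pi^2$ and on $(-\Pi)^2$. Their difference is locally constant along $E$, hence constant. So the form has a primitive near $X_E$, and this primitive continues to $W$ by Step 3. By (F3), $H^1(W,\C)=0$. Since $H_1(W,\Z)$ is torsion-free, it is zero. As $H_2(W,\Z)=0$ too, (a) follows from the universal coefficient theorem.\qed

\subsection{Homogeneous functions}
Up to a rotation, the functions in the next result are the scalar homogeneous positive functions studied in \cite{KV04}.

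\begin{corollary}\label{cor:hom}
Let $h$ be holomorphic and homogeneous of degree one on $\bigcup_\theta e^{i\theta}\Pi^{d+1}$, with $h(\Pi^{d+1})\subseteq\Pi$. Then $h$ is a locally uniform limit on $\Pi^{d+1}$ of Pick functions that are homogeneous of degree one and are ratios of homogeneous real stable polynomials.
\end{corollary}

\begin{proof}
For $x\in(0,\infty)^{d+1}$ and $0<\theta<\pi$ we have $e^{i\theta}h(x)\in\Pi$, so $h(x)>0$. Thus $f(z)=h(1,z)$ belongs to $\mathcal P((0,\infty)^d)$ and is positive on the orthant. Approximate $f$ using Theorem \ref{thm:main}. Then precompose in each variable with $(\xi+\epsilon)/(1+\epsilon\xi)$, which maps $(0,\infty)$ into $[\epsilon,1/\epsilon]$. A diagonal choice gives real rational Pick functions $f_n=p_n/q_n$ converging to $f$ on $\Pi^d$, with $q_n\ne0$ and $f_n>0$ on all of $(0,\infty)^d$.

The polynomials $q_n(z)$ and $p_n(z)+\xi q_n(z)$ have no zeros on $X_{(0,\infty)^{d+1}}$. Apply Lemma \ref{lem:box}(b), in the coordinates $y$, to their reciprocals. It shows that they have no zeros on $e^{-i\theta}\Pi^{d+1}$ for $0<\theta<\pi$. Hence $h_n(z_0,z)=z_0f_n(z/z_0)$ is holomorphic on $\Pi^{d+1}$, and $h_n+\xi\ne0$ there for every $\xi\in\Pi$. So $h_n$ is a nonconstant Pick function, and its reduced numerator and denominator are real stable. Finally, $h_n\to h$ on the open set where $z/z_0\in\Pi^d$, and hence on $\Pi^{d+1}$ by normality.
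\end{proof}

\section{Obstructions: three examples}\label{sec:ex}

The examples in this section show that the hypotheses of Theorem \ref{thm:main} cannot simply be dropped. Adding dummy variables carries each of them to all higher dimensions.
\begin{itemize}
\item[i.] In Example \ref{ex:wind}, $E\subseteq\R^3$ is connected, and a winding number prevents approximation.
\item[ii.] In Example \ref{ex:cell}, the set is contractible and the function is a Pick function with real values on it. So condition (ii) of Theorem \ref{thm:crit} is not automatic.
\item[iii.] In Example \ref{ex:torus}, $d=2$ and $E$ consists of two annuli in $\T^2$.
\end{itemize}

\begin{example}\label{ex:wind}
Let $\nu=e^{2\pi i/3}$, and put
\[
e_1=z_1+z_2+z_3,\qquad e_2=z_1z_2+z_1z_3+z_2z_3,\qquad L_\pm=z_1+\nu^{\pm1}z_2+\nu^{\pm2}z_3.
\]
Then $L_+L_-=e_1^2-3e_2$. The function $e_2$ omits $[0,\infty)$ on $\Pi^3$. Indeed, if $z_1,z_2\in\Pi$ and $e_2=c\ge0$, then
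\[
z_3=\frac c{z_1+z_2}-\frac1{1/z_1+1/z_2}
\]
has negative imaginary part. Let $E=\{x\in\R^3:e_2(x)<0\}$. Using the principal square root, $s=i\sqrt{-3e_2}$ is holomorphic near $\Pi^3\cup E$ and has positive imaginary part. Define
\[
\phi=\frac{L_+}{e_1+s}.
\]
Then $\phi L_-=e_1-s$. If $|\phi|=1$ at a point of $\Pi^3$, then at that point
\[
0=2e_1-\bar\phi L_+-\phi L_-=\sum_{j=1}^3\big(2-2\re(\bar\phi\nu^{j-1})\big)z_j.
\]
This is impossible, since the coefficients are nonnegative and sum to $6$. As $\phi(i,i,i)=0$, we conclude that $|\phi|<1$ on $\Pi^3$.

The set $E=\{|e_1|<|L_+|\}$ is parametrized by $L_+=Re^{i\theta}$ and $e_1=R\cos\chi$, with $R>0$ and $0<\chi<\pi$. In particular it is connected. On $E$ we have $s=iR\sin\chi$, so
\[
\phi=e^{i(\theta-\chi)}.
\]
Thus $\phi$ is locally inner on $E$ and has winding number one along the circle $\Gamma=\{e_1=0,\ |L_+|=1\}$.

In half-plane coordinates a RIF has the form $p^*/p$, with $p$ zero-free on $\Pi^3$. If $p\neq0$ on $\Gamma$, then translating $\Gamma$ into $\Pi^3$ shows that $p$ has winding number zero along $\Gamma$. So does $p^*/p$. Consequently, every RIF without singularities on $\Gamma$ takes the value $-\phi$ at some point of $\Gamma$. Its distance from $\phi$ on $\Gamma$ is therefore $2$, the largest possible value.
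\end{example}

\begin{example}\label{ex:cell}
With the same notation, let $E'=\{x\in E:\phi(x)\ne1\}$. The coordinates $(R,\chi,\theta-\chi)$ identify $E'$ with $(0,\infty)\times(0,\pi)\times(0,2\pi)$. The function $f=i(1+\phi)/(1-\phi)$ belongs to $\mathcal P(E')$ and equals $-\cot\frac{\theta-\chi}2$ on $E'$. Choose $x\in E$ with $\phi(x)=1$, and put $a=x-\epsilon\one$ and $b=x+\epsilon\one$ for small $\epsilon>0$. Moving in the direction $\one$ fixes $L_+$ and decreases $\chi$, so $f(a)>0>f(b)$.

Fix a path from $a$ to $b$ in $E'$. Let $g=p/q$ be a real rational Pick function, in lowest terms, with $q\neq0$ on this path. The set $\{z\in\overline\Pi^3:q(z)\ne0\}$ is contractible, so $q$ has a continuous argument there. This argument is constant along the path, since $q$ is real on it. On the other hand, $\xi\mapsto q(x+\xi\one)$ has only real roots, and each root in $(-\epsilon,\epsilon)$ contributes $\pi$ to $\arg q(a)-\arg q(b)$. So there are no such roots. Then $g$ is nondecreasing on the segment from $a$ to $b$, and $g(a)\le g(b)$. Hence $f$ is not a uniform limit of real rational Pick functions on the path.
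\end{example}

\begin{example}\label{ex:torus}
For small $r>0$, let
\[
M_z(\xi)=\gamma_r\Big(z_1\gamma_r\big(z_2\gamma_r(z_1\gamma_{-r}(z_2\xi))\big)\Big).
\]
For $z\in\D^2$, $M_z$ maps $\cD$ into $\D$. So it has a unique fixed point $\phi(z)\in\D$, which is attracting and depends holomorphically on $z$. Let $\Gamma_\pm=\{(\zeta,\pm\bar\zeta):\zeta\in\T\}$. Since $\gamma_r(\xi)=\xi+r(1-\xi^2)+O(r^2)$, for $z\in\Gamma_\pm$ we have
\[
M_z(\xi)=\xi+r(a-\bar a\xi^2)+O(r^2),\qquad a=1+z_1+z_1z_2-z_1^2z_2,
\]
uniformly for $|\xi|\le2$. Here $a=2$ on $\Gamma_+$ and $a=2z_1$ on $\Gamma_-$. So for small $r$, $M_z$ has a fixed point $a/2+O(r)$ with multiplier $1-4r+O(r^2)$.

By the implicit function theorem, this attracting fixed point continues holomorphically to a neighborhood of $\Gamma_+\cup\Gamma_-$. A M\"obius map has at most one attracting fixed point, so the continuation agrees with $\phi$ in $\D^2$. At points of $\T^2$ it is the attracting fixed point of a disk automorphism, so it has modulus one. Thus $\phi$ is locally inner on two annuli about $\Gamma_+$ and $\Gamma_-$. Its winding numbers along these circles are $0$ and $1$.

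On $\T^2$ a regular RIF equals $z_1^{n_1}z_2^{n_2}\bar p/p$, where $p$ has no zeros on $\cD^2$. Its winding number is $n_1-n_2$ along both circles. So $\phi$ is not approximable.
\end{example}

Two cases remain open.

\begin{question}
Does Theorem \ref{thm:main} hold for disconnected open subsets of $\R^2$? The circles in Example \ref{ex:torus} do not lie in $\R^2$.
\end{question}

\begin{question}
Is there a criterion like Theorem \ref{thm:crit} for locally inner functions that take every unimodular value on $E$?
\end{question}

\end{document}
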